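\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\merc}{\mathrm{mero,c}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\var}[1]{\overline{#1}}
\newcommand{\Potimes}{\overset{+}{\otimes}}
\newcommand{\Dotimes}{\overset{D}{\otimes}}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

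\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\title{Fourier Transforms of Exponentially Twisted\\
Holonomic D-modules, Non-characteristic\\
Hyperplanes and the Stokes Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, and a necessary correction, of Takeuchi's
stationary phase theorem for exponentially twisted holonomic D-modules
on $\CC^N$. The analysis of singularities at infinity is replaced by
one change of coordinates in projective space, and the Morse theory by
excision in the plane. The assertions on the smooth locus and the rank
of the Fourier transform are proved in full. The decomposition of its
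enhanced solution complex was stated on arbitrary contractible open
sets, and the Airy equation shows that it is false in that generality.
We prove it under an explicit condition, which holds on the members of
a finite open covering of any such set and on all narrow sectors. For
sectors in the Airy case the condition is also necessary.
\end{abstract}

\section{Introduction}\label{sec:1}

Fourier transforms of holonomic D-modules on the affine line are well
understood by the work of Malgrange \cite{Mal91}, Mochizuki
\cite{Moc18} and many others. The irregular Riemann-Hilbert
correspondence of D'Agnolo-Kashiwara \cite{DK16} and its compatibility
with the Fourier transform, shown by Kashiwara-Schapira \cite{KS16},
turn their study into a problem on sheaves. This approach was carried
out in dimension one in \cite{DHMS20}, \cite{DK18} and \cite{KT23}. In
higher dimensions, after the work of Brylinski \cite{Bry86},
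Ito-Takeuchi \cite{IT20} applied it to regular holonomic D-modules,
and Takeuchi \cite{Tak22} to their twists by exponentials of rational
functions. The subject of this paper is the main theorem of
\cite{Tak22}.

\medskip
We begin with its notation. Let $X=\CC^N_z$, let $Y=\CC^N_w$ be its
dual, and let $\var X,\var Y$ be their projective compactifications.
The Fourier transform $\SM^\wedge$ of an algebraic holonomic
$\SD_X$-module $\SM$ is the $\SD_Y$-module given by the substitution
$z_i\mapsto-\partial_{w_i}$, $\partial_{z_i}\mapsto w_i$. A tilde on a
D-module denotes its direct image on the compactification. Sheaves and
solution complexes are taken in the complex topology. Fix a regular
holonomic $\SD_X$-module $\SN$ and a rational function $f=P/Q$, and put
\begin{equation}
U:=X\setminus Q^{-1}(0),\qquad \SM:=\SN\Dotimes\SE^f_{U|X},\qquad
K:=Sol_X(\SN).
\end{equation}
Thus $K[N]$ is perverse. On $A:=X\times\CC_\tau$ consider
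\begin{equation}
\SF:=(i_{-f})_!(K|_U),\qquad i_{-f}(z):=(z,-f(z)),
\end{equation}
and the linear forms $\ell^w(z,\tau):=\tau+\langle z,w\rangle$
$(w\in Y)$. We write
$f^w:=\ell^w\circ i_{-f}=\langle\,\cdot\,,w\rangle-f$ and
\begin{equation}
\tl\Lambda:=\{(x,w)\in A\times Y\mid d\ell^w(x)\in\MS(\SF)\}.
\end{equation}
The irregular micro-support $\Lambda$ is the closure of the image of
$\tl\Lambda$ in $X\times Y$. Since $\dim\Lambda\leq N$, there are
non-empty Zariski open sets $\Omega\subset Y$ over which
$\Lambda\to Y$ is a finite unramified covering. We fix any one of them;
the further conditions placed on $\Omega$ in \cite{Tak22} are not needed.

Let $V\subset\Omega$ be a contractible open set. Over it $\Lambda$
consists of the graphs $\Lambda_{V,i}$ of holomorphic maps
$\zeta^{(i)}:V\to X$ $(1\leq i\leq d)$. Define holomorphic functions
$g_i$ on $V$, up to constants, and integers $m(i)$ by
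\begin{equation}\label{eq:gm}
dg_i=-\langle\zeta^{(i)}(w),dw\rangle,\qquad
m(i):=\sum_{c\in\CC}\dim H^{N-1}\phi^{\merc}_{f^w-c}(K)_{\zeta^{(i)}(w)}.
\end{equation}
Here the meromorphic vanishing cycle of \cite{Tak22} is, after an affine
change of the coordinate $\tau$ in its definition,
\begin{equation}\label{eq:mero}
\phi^{\merc}_{f^w-c}(K)_z=\phi_{\ell^w-c}(\SF)_{(z,\,c-\langle z,w\rangle)}.
\end{equation}
Proposition \ref{prop:sheets} will show that $g_i$ exists, that $m(i)$
does not depend on $w$, and that $m(i)$ is the multiplicity of $\SN$ at
$df^w(\zeta^{(i)}(w))$ when $\zeta^{(i)}(w)\in U$.

The main theorem \cite[Theorem 1.4]{Tak22} asserts that
$\SM^\wedge|_\Omega$ is an integrable connection of rank $\sum_i m(i)$,
and that for $W=V$ there is an isomorphism
\begin{equation}\label{eq:main}
\pi^{-1}\CC_W\otimes Sol^{\rmE}_{\var Y}(\tl{\SM^\wedge})\simeq
\bigoplus_{i=1}^d\bigl(\EE^{\Re g_i}_{W|\var Y}\bigr)^{\oplus m(i)}
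\end{equation}
of enhanced ind-sheaves on $\var Y$.
\emph{The second assertion is false for general $V$.} It fails for
$\SN=\SO_{\CC}$, $f=z^3/3$ and $V=\{|w|>R,\ |\arg w|<\pi\}$, for every
$R>0$, so shrinking $\Omega$ does not help (Proposition
\ref{prop:airy}). The obstruction is the Stokes phenomenon, and a
hypothesis which excludes it has to be added.

\medskip
To state one, we use that over $V$ the set $\tl\Lambda$ also consists of
finitely many disjoint graphs of holomorphic maps $x_\alpha:V\to A$
$(\alpha\in J)$. Each critical value
\begin{equation}
c_\alpha(w):=\ell^w(x_\alpha(w))
\end{equation}
is one of the functions $-g_i$ plus a constant (Proposition
\ref{prop:sheets}).

\begin{definition}\label{def:adm}
A locally closed subset $W\subset V$ is \emph{admissible} if there is an
ordered partition $J=J_1\sqcup\dots\sqcup J_l$ into non-empty blocks such
that:
\begin{enumerate}
\item[(a)] $\Re(c_\alpha-c_\beta)$ is bounded on $W$ if $\alpha$ and
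$\beta$ are in the same block;
\item[(b)] $c_\alpha(w)-c_\beta(w)\notin\sqrt{-1}\,\RR_{\geq0}$ for all
$w\in W$ if the block of $\alpha$ precedes that of $\beta$.
\end{enumerate}
\end{definition}

Condition (b) allows the real parts of two critical values to cross,
provided that the same one always passes below the other.

\begin{theorem}\label{th:main}
Let $V$ be any contractible open subset of $\Omega$.
\begin{enumerate}
\item[\rm(i)] The isomorphism \eqref{eq:main} holds for every admissible
$W\subset V$.
\item[\rm(ii)] The set $V$ is a finite union of admissible open subsets.
Every locally closed $W\subset V$ which is relatively compact in
$\Omega$ is admissible.
\item[\rm(iii)] The module $\SM^\wedge|_\Omega$ is an algebraic
integrable connection of rank $\sum_{i=1}^d m(i)$. For $W=V$ the two
sides of \eqref{eq:main} become isomorphic after restriction to the
manifold $V$.
\end{enumerate}
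\end{theorem}

The finiteness in (ii) is what retains the growth of solutions along
$\var Y\setminus\Omega$. Narrow sectors in curves are admissible as well
(Lemma \ref{lem:sector}). The exponential factors and irregularities in
\cite[Section 6]{Tak22} are derived from \eqref{eq:main} on such sectors,
so the correction does not affect them.

\medskip
The proof in \cite{Tak22} exhausts $X$ by balls. To apply a non-proper
direct image theorem, it develops tameness at infinity for rational
functions on Whitney strata and proves transversality theorems by curve
selection. The sheets of $\Lambda$ over the points of indeterminacy of
$f$ are analyzed separately. We need none of this, and we use no result
of \cite{IT20} or \cite{Tak22}. Our proof has two steps. First, for
$w\in\Omega$ every hyperplane $\{\ell^w=\sigma\}$ is non-characteristic
at infinity for the extension of $\SF$ by zero to $\PP^{N+1}$ (Lemma
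\ref{lem:infty}). Proper direct images then describe
$\rmR f^w_!(K|_U)$ together with its dependence on $w$. Second, a closed
half-line has no cohomology with compact support. Cutting the
$\sigma$-plane along curves which separate the blocks therefore gives the
decomposition over all of $W$ at once (Section \ref{sec:5}).

Several ingredients come from earlier work. The sheaf $\SF$, and the
passage to the sublevel sets of $\Re f^w$ and to the vanishing cycles of
$\rmR f^w_!(K|_U)$, are taken from \cite{IT20} and \cite{Tak22}. The
complex $\SG$ below is a Radon transform, and we treat it by the method
of Brylinski \cite{Bry86}; for its interpretation as the Fourier
transform of an exponential sheaf see Virk \cite{Vir26}. For polynomials,
the link between gradient estimates and non-characteristic conditions at
infinity is due to Parusi\'nski \cite{Par95} and Siersma-Tib\u{a}r
\cite{ST95}; see also Sabbah \cite[Section 8]{Sab06}. Tamarkin used
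micro-support estimates on a compactification to control non-proper
direct images (see \cite[Section 1]{GS14}). The cutting argument is a
form of the classical decomposition by Lefschetz thimbles. Its closest
precedent is the use of half-lines in dimension one by
D'Agnolo-Hien-Morando-Sabbah \cite{DHMS20}, who also compute the Stokes
data of the Airy equation topologically.

\section{Preliminary Results on Sheaves and Enhanced Ind-sheaves}
\label{sec:2}

In this section we state the general theorems to be used and prove two
elementary lemmas.

\subsection{Micro-supports and Vanishing Cycles}

Let $G$ be a constructible complex on a complex manifold. Its
micro-support $\MS(G)$ is a closed $\CC^*$-conic Lagrangian analytic set,
algebraic if $G$ is. We call a complex \emph{smooth} if its cohomology
sheaves are locally constant, or equivalently if its micro-support lies
in the zero section. The vanishing cycle $\phi_h(G)$ is the cone of
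$G|_{h^{-1}(0)}\to\psi_h(G)$.

\begin{enumerate}
\item[(S1)] If $b$ is proper and $\eta\in\MS(\rmR b_*G)$, then
$b^*\eta\in\MS(G)$ at some point of the fiber. If a map $a$ satisfies
$a^*\theta\neq0$ at a point $y$ for all non-zero
$\theta\in\MS(G)_{a(y)}$, then $\MS(a^{-1}G)_y\subset a^*\MS(G)_{a(y)}$
(\cite[Propositions 5.4.4 and 5.4.13]{KS90}).

\item[(S2)] Let $(u_0,u')$ be local coordinates, $H=\{u_0=0\}$, $j$ the
inclusion of the complement of $H$, and $G$ a complex on that complement.
If $p\in H$ and
$(p;\lambda\,du_0+\langle\mu,du'\rangle)\in\MS(j_!G)$, then there are
$(p_n;\lambda_n du_0+\langle\mu_n,du'\rangle)\in\MS(G)$ with
\begin{equation}
p_n\to p,\qquad\mu_n\to\mu,\qquad\lambda_nu_0(p_n)\to0.
\end{equation}
This is the bound of $\MS(j_!G)$ over $H$ by the sum $\widehat{+}$ of
$\MS(G)$ and the conormal bundle of $H$
(\cite[Proposition 6.3.2 and Remark 6.2.8]{KS90}).

\item[(S3)] Vanishing cycles commute with proper direct images, and
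$\phi_{h-h(x)}(G)_x\simeq0$ if $dh(x)\notin\MS(G)$. If $G$ is perverse
and the graph of $dh$ meets $\MS(G)$ transversally at a smooth point
$dh(x)$, then $\phi_{h-h(x)}(G)_x[-1]\simeq\CC^m$, where $m\geq1$ is the
multiplicity of the characteristic cycle of $G$ there
(\cite[Sections 7.5, 8.6 and 10.3]{KS90},
\cite[Sections 4.2 and 4.3]{Dim04}).
\end{enumerate}

A smooth complex on a closed half-line or on a closed half-plane has
$\rmR\Gamma_c\simeq0$. We need the following classical consequence.

\begin{lemma}\label{lem:half}
Let $G$ be a constructible complex on $\CC_\sigma$, smooth outside a
finite set $\Sigma$. Let $D\subset\CC$ be homeomorphic to a closed
half-plane, and suppose that its edge does not meet $\Sigma$. Then
\begin{equation}
\rmR\Gamma_c(D;G)\simeq\bigoplus_{c\in\Sigma\cap D}\phi_{\sigma-c}(G)[-1].
\end{equation}
\end{lemma}

\begin{proof}
Identify $D$ with a half-plane. Removing parallel closed half-lines which
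start on the edge and avoid $\Sigma$ does not change $\rmR\Gamma_c$, and
the remaining pieces are again homeomorphic to closed half-planes. So we
may assume $\Sigma\cap D=\{c\}$. Then $\rmR\Gamma(D;G)\simeq G_c$. If $B$
is a large closed half-disk centered on the edge, then $D\setminus B$ is
contractible, and $\rmR\Gamma(D\setminus B;G)\simeq G_{c'}$ for
$c'\in D\setminus B$. Moving $c'$ toward $c$ along a segment identifies
the restriction $G_c\to G_{c'}$ with $G_c\to\psi_{\sigma-c}(G)$. Hence
$\rmR\Gamma_B(D;G)\simeq\phi_{\sigma-c}(G)[-1]$, compatibly as $B$ grows.
Now take the limit over $B$.
\end{proof}

\subsection{Enhanced Ind-sheaves}

Let $M$ be $\var X$ or $\var Y$, and $\pi:M\times\RR_t\to M$ the
projection. Denote by $\bfT$ the triangulated category of bounded
complexes of sheaves $F$ on $M\times\RR$ with
$\CC_{\{t\geq0\}}\Potimes F\simto F$, where $\Potimes$ is the convolution
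in $t$. For $F\in\bfT$ we write $F^{\rmE}:=\CC^{\rmE}_M\Potimes F$ for
the associated enhanced ind-sheaf. Complexes on $W\times\RR$, for
$W\subset M$ locally closed, are extended by zero. Thus
\begin{equation}
\pi^{-1}\CC_W\otimes F^{\rmE}\simeq(F|_{W\times\RR})^{\rmE},\qquad
\EE^\varphi_{W|M}=(\CC_{\{w\in W,\ t+\varphi(w)\geq0\}})^{\rmE}
\end{equation}
for continuous $\varphi:W\to\RR$.

\begin{enumerate}
\item[(E1)] For $F,F'\in\bfT$ one has
$\Hom(F^{\rmE},F'^{\rmE})\simeq\varinjlim_{a\to+\infty}\Hom(F,T_aF')$,
where $T_a$ is the direct image by $t\mapsto t+a$
(\cite[Proposition 4.7.9]{DK16}).

\item[(E2)] On any complex manifold $Sol^{\rmE}$ is fully faithful on
holonomic D-modules. It takes $\Dotimes$ to $\Potimes$, a regular module
$\SN$ to $\CC^{\rmE}\otimes\pi^{-1}Sol(\SN)$, and $\SE^f$ to
$\EE^{\Re f}$ (\cite[Section 9]{DK16}).

\item[(E3)] If $Sol^{\rmE}_{\var X}(\tl\SM)\simeq F^{\rmE}$ for a complex
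$F\in\bfT$ on $X\times\RR$, then
$Sol^{\rmE}_{\var Y}(\tl{\SM^\wedge})\simeq\widehat F^{\rmE}$. Here
$\widehat F$ is the proper direct image on $Y\times\RR$ of the pull-back
of $F[N]$ by $(z,w,t)\mapsto(z,t-\Re\langle z,w\rangle)$
(\cite{KS16}; see also \cite[Section 7]{DK18}).
\end{enumerate}

\begin{lemma}\label{lem:band}
Let $r:F\to F'$ be a morphism in $\bfT$ of complexes on $W\times\RR$.
Suppose that $r$ is an isomorphism outside a band $\{|t-s(w)|\leq C\}$,
where $s$ is continuous and $C$ is a constant. Then $r^{\rmE}$ is an
isomorphism. In particular, $\EE^\varphi_{W|M}\simeq\EE^{\varphi'}_{W|M}$
if $\varphi-\varphi'$ is bounded.
\end{lemma}

\begin{proof}
Let $F''$ be the cone of $r$. For $a>2C$ the supports of $F''$ and
$T_aF''$ in $W\times\RR$ are disjoint. By (E1) the identity of
$F''^{\rmE}$ is zero. For the last assertion, compare both functions with
$\min(\varphi,\varphi')$.
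\end{proof}

\section{Irregular Characteristic Cycles and Critical Values}\label{sec:3}

In this section we justify the definitions of Section \ref{sec:1}. Since
$i_{-f}$ is an affine immersion, $\SF[N]$ is an algebraic perverse sheaf
(\cite[Corollaire 4.1.3]{BBD82}).

\begin{proposition}\label{prop:sheets}
\begin{enumerate}
\item[\rm(i)] The functions $g_i$ in \eqref{eq:gm} exist. Over $V$, the
set $\tl\Lambda$ is a finite disjoint union of graphs of holomorphic maps
$x_\alpha:V\to A$ $(\alpha\in J)$. There is a surjection
$\alpha\mapsto i(\alpha)$ onto $\{1,\dots,d\}$ such that $x_\alpha$ lifts
$\zeta^{(i(\alpha))}$ and $c_\alpha+g_{i(\alpha)}$ is constant.
\item[\rm(ii)] The multiplicity $m_\alpha$ of $\SF[N]$ at
$d\ell^w(x_\alpha(w))$ does not depend on $w\in V$, and
\begin{equation}\label{eq:mult}
\phi_{\ell^w-c_\alpha(w)}(\SF[N])_{x_\alpha(w)}[-1]\simeq\CC^{m_\alpha},
\qquad m(i)=\sum_{i(\alpha)=i}m_\alpha.
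\end{equation}
If $\zeta^{(i)}(w)\in U$, then $m(i)$ is the multiplicity of $\SN$ at
$df^w(\zeta^{(i)}(w))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The open part of $\MS(\SF)$ where the coefficient of $d\tau$ is
non-zero is $\tl\Lambda\times\CC^*$. As $\MS(\SF)$ is conic Lagrangian,
$\tl\Lambda$ has pure dimension $N$ and $d\tau+\langle w,dz\rangle$
vanishes on its smooth part. In terms of
$\sigma:=\tau+\langle z,w\rangle$, this says $d\sigma=\langle z,dw\rangle$.

Use $(w,\sigma)$ to identify $\Lambda_{V,i}\times\CC_\tau$ with
$V\times\CC$. The part $\Gamma_i$ of $\tl\Lambda$ over $\Lambda_{V,i}$ is
a closed analytic hypersurface there. It is non-empty, because the image
of $\tl\Lambda$ is dense in $\Lambda$. Its smooth part is locally the
graph of a primitive of $\langle\zeta^{(i)},dw\rangle$. This holomorphic
form is thus closed on a non-empty open set, hence on $V$, and $g_i$
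exists. The function $\sigma+g_i$ is constant on each irreducible
component of $\Gamma_i$, so each component is a whole level set of it. We
get $\Gamma_i=\{\sigma+g_i(w)\in\Sigma_i\}$ with
$\emptyset\neq\Sigma_i\subsetneq\CC$. Being a translate of a fiber of the
algebraic map $\tl\Lambda\to\Lambda$, the set $\Sigma_i$ is finite.

(ii) By (i), the covectors $\lambda\,d\ell^w(x_\alpha(w))$, with
$\lambda\in\CC^*$ and $w\in V$, form a connected smooth open subset of
$\MS(\SF)$. Their components $(\lambda w,\lambda)$ are coordinates on it,
so it is transversal to the graph of the constant form $d\ell^w$. Now
\eqref{eq:mult} follows from (S3) and \eqref{eq:mero}. Over $U$ the map
$i_{-f}$ is a closed embedding, so the characteristic cycle of $\SF[N]$
is there the inverse image of that of $K[N]$ under
$\theta\mapsto i_{-f}^*\theta$. Since $i_{-f}^*d\ell^w=df^w$, the last
assertion follows.
\end{proof}

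The second formula in \eqref{eq:mult} says that $m(i)$ is the coefficient
of $\Lambda_{V,i}$ in the irregular characteristic cycle of $\SM$.

\section{Hyperplanes Which Are Non-characteristic at Infinity}\label{sec:4}

Let $j:A\hookrightarrow\PP:=\PP^{N+1}$ be the projective
compactification, and let $H_{w,\sigma}\subset\PP$ be the closure of
$\{\ell^w=\sigma\}$. We call $p\in H_{w,\sigma}$ a \emph{characteristic
point} of $H_{w,\sigma}$ if some non-zero covector in $\MS(j_!\SF)_p$
vanishes on $T_pH_{w,\sigma}$.

\begin{lemma}\label{lem:infty}
For $w\in V$ and $\sigma\in\CC$, the characteristic points of
$H_{w,\sigma}$ are the points $x_\alpha(w)$ with $c_\alpha(w)=\sigma$. In
particular, there are none at infinity.
\end{lemma}

\begin{proof}
For points of $A$ this is the definition of $\tl\Lambda$. Suppose that
$p\in\PP\setminus A$ is characteristic. List the coordinates $(z,\tau)$
as $(y_0,y')$, in such an order that $u_0=1/y_0$ and $u'=y'/y_0$ are
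coordinates at $p$. Write $\ell^w=\xi_0y_0+\langle\xi',y'\rangle$. The
equation of $H_{w,\sigma}$ is $\xi_0+\langle\xi',u'\rangle-\sigma u_0=0$.
Hence
\begin{equation}
\xi_0=-\langle\xi',u'(p)\rangle,\qquad
(p;-\sigma\,du_0+\langle\xi',du'\rangle)\in\MS(j_!\SF).
\end{equation}
By (S2) there are covectors
$\theta_n=\lambda_ndu_0+\langle\mu_n,du'\rangle$ in $\MS(\SF)$, at points
$p_n\to p$, with $\mu_n\to\xi'$ and $\lambda_nu_0(p_n)\to0$. In the affine
coordinates we have, at $p_n$,
\begin{equation}
u_0^{-1}\theta_n=-\bigl(\lambda_nu_0+\langle\mu_n,u'\rangle\bigr)dy_0
+\langle\mu_n,dy'\rangle.
\end{equation}
The coefficients on the right converge to $(\xi_0,\xi')$, which are those
of $d\ell^w$. After dividing by the coefficient of $d\tau$, we obtain
$(p_n,w_n)\in\tl\Lambda$ with $w_n\to w$. So for large $n$ the point
$p_n$ is one of the $x_\alpha(w_n)$. These stay bounded in $A$, which
contradicts $p_n\to p$.
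\end{proof}

Let $\SG$ be the proper direct image of $K|_U[N]\boxtimes\CC_Y$ by
\begin{equation}
U\times Y\longrightarrow Y\times\CC_\sigma,\qquad
(z,w)\longmapsto(w,f^w(z)).
\end{equation}
Its restriction to $\{w\}\times\CC$ is $\SG_w:=\rmR f^w_!(K|_U[N])$.

\begin{proposition}\label{prop:radon}
On $V\times\CC$ the complex $\SG$ is smooth outside the graphs of the
functions $c_\alpha$. For $w\in V$ and $c\in\CC$ we have
\begin{equation}\label{eq:van}
\phi_{\sigma-c}(\SG_w)[-1]\simeq
\bigoplus_{\alpha:\ c_\alpha(w)=c}\CC^{m_\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be either $V$ or a single point of $V$. Consider the manifold
\begin{equation}
I:=\{(p,w,\sigma)\in\PP\times T\times\CC\mid p\in H_{w,\sigma}\}
\end{equation}
with its projections $a:I\to\PP$ and $b:I\to T\times\CC$, and put
$G:=a^{-1}j_!\SF[N]$. The map $b$ is proper, and
$\rmR b_*G\simeq\SG|_{T\times\CC}$ by base change.

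Let $p$ be a non-characteristic point of $H_{w,\sigma}$. The map $a$
identifies the fiber $b^{-1}(w,\sigma)$ with $H_{w,\sigma}$. So for
non-zero $\theta\in\MS(j_!\SF)_p$, the covector $a^*\theta$ at
$(p,w,\sigma)$ does not vanish on this fiber. By (S1), $\MS(G)$ contains
no covector $b^*\eta$ with $\eta\neq0$ at $(p,w,\sigma)$.

For $T=V$, this and Lemma \ref{lem:infty} give the first assertion by
(S1). For $T=\{w\}$, they show by (S3) that $\phi_{b-c}(G)$ is supported
at the points $x_\alpha(w)$ with $c_\alpha(w)=c$, and that
$\phi_{\sigma-c}(\SG_w)$ is the direct sum of its stalks. In this case
$a$ is an isomorphism over $A$, which identifies $(G,b)$ with
$(\SF[N],\ell^w)$. Hence \eqref{eq:van} follows from \eqref{eq:mult}.
\end{proof}

\section{Decomposition of the Fourier Transform}\label{sec:5}

In this section we prove Theorem \ref{th:main}. By (E2) we may take
$F=\pi^{-1}K\otimes\CC_{\{z\in U,\ t+\Re f(z)\geq0\}}$ in (E3). Thus
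$Sol^{\rmE}_{\var Y}(\tl{\SM^\wedge})\simeq\widehat F^{\rmE}$, where
$\widehat F$ is the proper direct image on $Y\times\RR$ of the pull-back
of $K[N]$ to $\{(z,w,t)\mid z\in U,\ \Re f^w(z)\leq t\}$.

For a locally closed set $B\subset Y\times\CC_\sigma\times\RR_t$, let
$\Phi(B)$ be the proper direct image on $Y\times\RR$ of the pull-back of
$\SG$ to $B$. Writing $B_{w,t}\subset\CC$ for the fibers of $B$, we have
by base change
\begin{equation}
\Phi(B)_{(w,t)}\simeq\rmR\Gamma_c(B_{w,t};\SG_w),\qquad
\widehat F\simeq\Phi(\{\Re\sigma\leq t\}).
\end{equation}
An open (resp.\ closed) subset $B'\subset B$ gives a morphism
$\Phi(B')\to\Phi(B)$ (resp.\ $\Phi(B)\to\Phi(B')$). It is an isomorphism
at $(w,t)$ if $\rmR\Gamma_c(B_{w,t}\setminus B'_{w,t};\SG_w)\simeq0$.

If $w\in V$ and $D\subset\CC$ is homeomorphic to a closed half-plane with
no $c_\alpha(w)$ on its edge, then Lemma \ref{lem:half} and Proposition
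\ref{prop:radon} give
\begin{equation}\label{eq:count}
\rmR\Gamma_c(D;\SG_w)\simeq
\bigoplus_{\alpha:\ c_\alpha(w)\in D}\CC^{m_\alpha}.
\end{equation}
For $J=\emptyset$ this shows $\widehat F|_{V\times\RR}\simeq0$, which is
part (i) of the theorem in that case. So in proving (i) we assume
$J\neq\emptyset$.

\begin{lemma}\label{lem:L}
Put $s:=1+\max_{\alpha\in J}\Re c_\alpha$. The pull-back $L$ of
$\widehat F$ by $w\mapsto(w,s(w))$ is a constant sheaf of finite rank on
$V$.
\end{lemma}

\begin{proof}
The proper direct image of $\SG$ on $Y$ is constant, with stalk
$\rmR\Gamma_c(U;K[N])$. The set $\{\Re\sigma>s(w)\}$ is homeomorphic over
$V$ to $V\times\RR^2$, and $\SG$ is smooth on it. So the proper direct
image of $\SG$ from this set to $V$ is smooth as well. The third term of
the resulting distinguished triangle is $L$, which is therefore smooth.
By \eqref{eq:count} it is a local system in degree $0$, and $V$ is
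contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Let $J=J_1\sqcup\dots\sqcup J_l$ be as in Definition \ref{def:adm},
and put $h_0=-\infty$, $h_l=+\infty$. There are continuous functions
$h_1<\dots<h_{l-1}$ on $W\times\RR$ such that the strip
\begin{equation}
S_k:=\{(w,\sigma)\in W\times\CC\mid
h_{k-1}(w,\Re\sigma)<\Im\sigma<h_k(w,\Re\sigma)\}
\end{equation}
contains the graph of $c_\alpha|_W$ for every $\alpha\in J_k$. Indeed,
near a point $(w_0,t_0)\in W\times\RR$ only the $\alpha$ with
$\Re c_\alpha(w_0)=t_0$ impose a condition. By (b), their imaginary parts
increase strictly from one block to a later one, so suitable constants
$h_k$ work near $(w_0,t_0)$. The conditions are convex, and a partition
of unity gives global functions.

Put $F_k:=\Phi(\{(w,\sigma)\in S_k,\ \Re\sigma\leq t\})$. It lies in
$\bfT$, being the convolution of $\CC_{\{t\geq0\}}$ with the proper direct
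image of $\SG|_{S_k}$ by $(w,\sigma)\mapsto(w,\Re\sigma)$. For fixed
$(w,t)$, the complement of the strips in $\{\Re\sigma\leq t\}$ consists
of $l-1$ topological closed half-lines, on which $\SG_w$ is smooth. Hence
\begin{equation}\label{eq:split}
\bigoplus_{k=1}^lF_k\simto\widehat F|_{W\times\RR}.
\end{equation}

It remains to identify $F_k^{\rmE}$. Let
$s_k:=1+\max_{\alpha\in J_k}\Re c_\alpha$, and let $L_k$ be the pull-back
of $F_k$ to $W$ by $w\mapsto(w,s_k(w))$. Restriction to the closed subset
$\{\Re\sigma\leq s_k(w)\leq t\}$ gives a morphism
\begin{equation}
r_k:F_k\longrightarrow\pi^{-1}L_k\otimes\CC_{\{t\geq s_k(w)\}}.
\end{equation}
For $t\geq s_k(w)$ it is an isomorphism. In fact, the discarded part
$s_k(w)<\Re\sigma\leq t$ of the strip is empty or homeomorphic to a closed
half-plane, and it contains no critical value. For
$t<\min_{\alpha\in J_k}\Re c_\alpha(w)$ both sides vanish by
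\eqref{eq:count}. By (a) the remaining points lie in a band of bounded
width, so $r_k^{\rmE}$ is an isomorphism by Lemma \ref{lem:band}.

Restricting \eqref{eq:split} and the $r_k$ to $t=s(w)$ gives
$L|_W\simeq\bigoplus_kL_k$. Thus $L_k$ is the image of an idempotent
endomorphism of a constant sheaf, that is, of a locally constant matrix.
By \eqref{eq:count} its rank is $\sum_{\alpha\in J_k}m_\alpha$ at every
point, so $L_k$ is a constant sheaf of that rank. For $\alpha\in J_k$ the
function $s_k+\Re g_{i(\alpha)}$ is bounded on $W$, by (a) and Proposition
\ref{prop:sheets} (i). Lemma \ref{lem:band} now yields
\begin{equation}
F_k^{\rmE}\simeq\bigoplus_{\alpha\in J_k}
\bigl(\EE^{-s_k}_{W|\var Y}\bigr)^{\oplus m_\alpha}\simeq
\bigoplus_{\alpha\in J_k}
\bigl(\EE^{\Re g_{i(\alpha)}}_{W|\var Y}\bigr)^{\oplus m_\alpha}.
\end{equation}
Summing over $k$ and using \eqref{eq:mult}, we obtain \eqref{eq:main}.

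(ii) For each of the finitely many ordered partitions of $J$, consider the
set of $w\in V$ at which (b) holds and $|\Re(c_\alpha-c_\beta)|<1$ within
each block. It is open and admissible. These sets cover $V$: for a given
$w$, take as blocks the level sets of $\alpha\mapsto\Re c_\alpha(w)$. By
Proposition \ref{prop:sheets} (i), applied to balls, $\tl\Lambda\to Y$ is
proper over $\Omega$. So if $W$ is relatively compact in $\Omega$, all
$c_\alpha$ are bounded on $W$ and a single block suffices.

(iii) Put $m=\sum_im(i)$ and apply (i) to a ball $W$ relatively compact
in $V$. As the $g_i$ are bounded on $W$, the modules
$(\SM^\wedge)^{\mathrm{an}}|_W$ and $\SO_W^{\oplus m}$ have isomorphic
enhanced solution complexes. By (E2) they are isomorphic. Since $V$ is
arbitrary, the characteristic variety of $\SM^\wedge$ lies in the zero
section over $\Omega$. Hence $\SM^\wedge|_\Omega$ is an algebraic
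integrable connection, and its rank is $m$. Finally, $V$ being
contractible, we have isomorphisms of analytic D-modules
\begin{equation}
(\SM^\wedge)^{\mathrm{an}}|_V\simeq\SO_V^{\oplus m}\simeq
\bigoplus_{i=1}^d(\SO_Ve^{g_i})^{\oplus m(i)}.
\end{equation}
Applying $Sol^{\rmE}_V$ gives the last assertion.
\end{proof}

The next lemma supplies the sets needed for computing exponential
factors. Let $C\subset\var Y$ be a germ of smooth complex curve with
coordinate $u$, such that $C\setminus\{u=0\}\subset\Omega$. Fix
$\theta\in\RR$ and put
$W_\varepsilon:=\{0<|u|<\varepsilon,\ |\arg u-\theta|<\varepsilon\}$. Let
$V\subset\Omega$ be a contractible open set containing one of these
sectors, for example a tubular neighborhood of it.

\begin{lemma}\label{lem:sector}
For small $\varepsilon>0$ the sector $W_\varepsilon$ is admissible.
\end{lemma}

\begin{proof}
Since $\tl\Lambda$ is algebraic and finite over $\Omega$, the $c_\alpha$
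are convergent Laurent-Puiseux series in $u$. Put $\alpha$ and $\beta$ in
the same block if $c_\alpha-c_\beta$ has no pole. For any other pair,
$c_\alpha-c_\beta$ tends to infinity with a limiting argument as $u\to0$
and $\arg u\to\theta$. For generic $\lambda\in\CC$ with $\Re\lambda>0$,
all the corresponding functions $\Im(\lambda(c_\alpha-c_\beta))$ tend to
$\pm\infty$. Order the blocks by increasing $\Im(\lambda c_\alpha)$. Then
(b) holds for small $\varepsilon$, because
$\Im(\lambda\sqrt{-1}\,r)\geq0$ for $r\geq0$.
\end{proof}

\section{The Airy Equation and the Necessity of a Condition}\label{sec:6}

In this section $N=1$, $\SN=\SO_X$ and $f=z^3/3$, so that $\SM^\wedge$ is
the Airy module $\SD_Y/\SD_Y(\partial_w^2-w)$. We have
$\Lambda=\{w=z^2\}$, and the two functions $g_i$, like the two critical
values, are $\pm\frac23w^{3/2}$. Their real parts vanish exactly on the
three Stokes rays $\arg w=\pi/3,\ \pi,\ -\pi/3$. Any choice of $\Omega$
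contains $\{|w|>R\}$ for some $R>0$.

\begin{proposition}\label{prop:airy}
Let $V=\{|w|>R,\ \theta_1<\arg w<\theta_2\}\subset\Omega$, where
$0<\theta_2-\theta_1\leq2\pi$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $V$ meets at most one Stokes ray.
\item[\rm(ii)] $V$ is admissible.
\item[\rm(iii)] The isomorphism \eqref{eq:main} holds for $W=V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along a Stokes ray the difference of the critical values is purely
imaginary, with imaginary part of constant sign. So (i) implies (ii),
with two blocks. By Theorem \ref{th:main}, (ii) implies (iii).

To prove that (iii) implies (i), put
$O_{w,t}:=\{z\in\CC\mid\Re f^w(z)>t\}$. The stalk of $\widehat F$ at
$(w,t)$ is $\rmR\Gamma_c(\CC\setminus O_{w,t};\CC)[1]$. Hence
$\widehat F$ has no cohomology in positive degrees, and
\begin{equation}
(H^0\widehat F)_{(w,t)}\simeq
\ker\bigl(H^2_c(O_{w,t})\to H^2_c(\CC)\bigr)\simeq\tl H_0(O_{w,t}),
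\end{equation}
the reduced homology. Outside a large disk, $O_{w,t}$ consists of three
curvilinear sectors around the directions $\arg z=\pi/3,\ \pi,\ -\pi/3$.
Let $e_1,e_2,e_3\in H_0(O_{w,t})$ be their classes. They span
$H_0(O_{w,t})$, since by the maximum principle $O_{w,t}$ has no bounded
component. Locally in $(w,t)$ they are represented by fixed points of the
$z$-plane. So $e_1-e_2$, $e_2-e_3$ and $e_3-e_1$ are global sections of
$H^0\widehat F$, and any two of them generate this sheaf.

Let $w=\zeta^2\neq0$ with $|\arg\zeta|<\pi/6$. Then
\begin{equation}
f^w(\zeta+v)=\tfrac23\zeta^3+(-\zeta v^2)+(-\tfrac13v^3),
\end{equation}
and for $\arg v=\pm\pi/3$ all three terms have positive real part. Thus
$e_3-e_1$ vanishes at $(w,0)$ whenever $|\arg w|<\pi/3$. Now use the
symmetry $(z,w)\mapsto(\omega^{-1}z,\omega w)$, where $\omega^3=1$. It
shows that on each of the three open sectors bounded by Stokes rays one
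of our sections vanishes along $t=0$, a different one for each sector.

Suppose that $V$ meets two Stokes rays. Then $(\theta_1,\theta_2)$
contains two consecutive Stokes directions $\theta$ and $\theta+2\pi/3$.
Let $g$ be that one of $\pm\frac23w^{3/2}$ whose real part is negative
between them. For small $\varepsilon>0$ we have $\Re g\to+\infty$ along
both of the rays $\arg w=\theta-\varepsilon$ and
$\arg w=\theta+2\pi/3+\varepsilon$ of $V$. Hence for every $a\in\RR$ the
connected set
\begin{equation}
Z_a:=\{(w,t)\in V\times\RR\mid t+\Re g(w)\geq a\}
\end{equation}
contains points $(w,0)$ over two different ones of the three sectors.

A morphism $\widehat F|_{V\times\RR}\to\CC_{Z_a}$ factors through
$H^0\widehat F$, and it sends each of our three sections to a constant on
$Z_a$. Two of these constants vanish, so the morphism is zero. By (E1),
\begin{equation}
\Hom\bigl(\pi^{-1}\CC_V\otimes Sol^{\rmE}_{\var Y}(\tl{\SM^\wedge}),\
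\EE^{\Re g}_{V|\var Y}\bigr)=0,
\end{equation}
whereas the endomorphism ring of $\EE^{\Re g}_{V|\var Y}$ is $\CC$. So
$\EE^{\Re g}_{V|\var Y}$ is not a direct summand of the left side of
\eqref{eq:main}, and (iii) fails.
\end{proof}

\begin{remark}
For $V=\{|w|>R,\ |\arg w|<\pi\}$ the failure reflects a classical fact:
no non-zero solution of the Airy equation decays along both rays
$\arg w=\pm2\pi/3$. In \cite[Section 6]{Tak22} the gap is in the last
step of the proof of the main theorem, where a decomposition on one fiber
$\{w\}\times\RR$ is extended to $V\times\RR$ by simple connectedness.
Simple connectedness trivializes the local system $L$, but a basis of $L$
adapted to the filtration by $t$ at one point need not be adapted to it
at another. The same example shows that \cite[Theorem 1.1]{KT23} also
needs a restriction on the sector.
\end{remark}

\begin{thebibliography}{DHMS20}

\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne,
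\emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bry86]{Bry86} J.-L.~Brylinski, \emph{Transformations canoniques,
dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier
et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem[DHMS20]{DHMS20} A.~D'Agnolo, M.~Hien, G.~Morando and C.~Sabbah,
\emph{Topological computation of some Stokes phenomena on the affine
line}, Ann. Inst. Fourier 70 (2020), 739--808.

\bibitem[DK16]{DK16} A.~D'Agnolo and M.~Kashiwara, \emph{Riemann-Hilbert
correspondence for holonomic D-modules}, Publ. Math. IH\'ES 123 (2016),
69--197.

\bibitem[DK18]{DK18} A.~D'Agnolo and M.~Kashiwara, \emph{A microlocal
approach to the enhanced Fourier-Sato transform in dimension one},
Adv. Math. 339 (2018), 1--59.

\bibitem[Dim04]{Dim04} A.~Dimca, \emph{Sheaves in Topology}, Springer,
2004.

\bibitem[GS14]{GS14} S.~Guillermou and P.~Schapira, \emph{Microlocal
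theory of sheaves and Tamarkin's non displaceability theorem}, in
Homological Mirror Symmetry and Tropical Geometry, Springer, 2014, 43--85.

\bibitem[IT20]{IT20} Y.~Ito and K.~Takeuchi, \emph{On irregularities of
Fourier transforms of regular holonomic D-modules}, Adv. Math. 366
(2020), 107093.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on
Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KS16]{KS16} M.~Kashiwara and P.~Schapira, \emph{Irregular
holonomic kernels and Laplace transform}, Selecta Math. 22 (2016),
55--109.

\bibitem[KT23]{KT23} K.~Kudomi and K.~Takeuchi, \emph{A Morse theoretical
approach to Fourier transforms of holonomic D-modules in dimension one},
arXiv:2311.17395.

\bibitem[Mal91]{Mal91} B.~Malgrange, \emph{\'Equations diff\'erentielles
\`a coefficients polynomiaux}, Progr. Math. 96, Birkh\"auser, 1991.

\bibitem[Moc18]{Moc18} T.~Mochizuki, \emph{Stokes shells and Fourier
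transforms}, arXiv:1808.01037.

\bibitem[Par95]{Par95} A.~Parusi\'nski, \emph{On the bifurcation set of
complex polynomial with isolated singularities at infinity}, Compositio
Math. 97 (1995), 369--384.

\bibitem[Sab06]{Sab06} C.~Sabbah, \emph{Hypergeometric periods for a tame
polynomial}, Port. Math. 63 (2006), 173--226.

\bibitem[ST95]{ST95} D.~Siersma and M.~Tib\u{a}r, \emph{Singularities at
infinity and their vanishing cycles}, Duke Math. J. 80 (1995), 771--783.

\bibitem[Tak22]{Tak22} K.~Takeuchi, \emph{Fourier transforms of irregular
holonomic D-modules, singularities at infinity of meromorphic functions
and irregular characteristic cycles}, arXiv:2211.04113.

\bibitem[Vir26]{Vir26} R.~Virk, \emph{Realizations of exponential sheaves
and Fourier transform}, arXiv:2605.14904.

\end{thebibliography}

\end{document}
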